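\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{SA}[theorem]{Standing Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\of}{[\![}
\newcommand{\gs}{]\!]}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}

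\begin{document}

\title[Absolute Continuity and Uniqueness]{Absolute Continuity of Semimartingales:\\ The Role of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{absolute continuity of laws, semimartingale, Girsanov's theorem, martingale problem, Hellinger process, extremal solution}

\begin{abstract}
We characterize the (local) absolute continuity of laws of possibly explosive semimartingales with two arbitrary triplets, without assuming uniqueness. The tool is a Girsanov transformation which is a bijection between the regular solutions of two localized semimartingale problems, even if the jump measures are not comparable. We show that a solution of one problem is dominated by \emph{some} solution of the other if and only if its paths have a finite Hellinger process and no singular jump. It is dominated by \emph{every} solution if and only if, in addition, the other problem has only one solution. Furthermore, we find the singular part of an arbitrary semimartingale law with respect to a locally unique one, allowing the Hellinger process to jump to infinity. Two examples show the limits of these results.
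\end{abstract}

\maketitle

\section{Introduction}
The classical criterion for a semimartingale law $Q$ to be absolutely continuous with respect to a semimartingale law $P$ asks that an increasing process $H$, computed from the two triplets, is $Q$-a.s.\ finite. Jacod and M\'emin \cite{JM} and Kabanov, Liptser and Shiryaev \cite{KLS} proved it under uniqueness assumptions for stopped martingale problems, see also \cite{J79,JS}. Criens and Glau \cite[Corollary 3.3]{CG} extended it to explosive semimartingales and assumed only ordinary uniqueness for $Q$. In exchange, they require that $H$ does not jump to infinity under $P$ and that the Girsanov transform of $P$ survives for the whole lifetime. They also assume that the triplet of $Q$ is a Girsanov modification of the triplet of $P$.

In this article we drop all of these assumptions and determine what uniqueness contributes. We take two arbitrary triplets and consider both semimartingale problems until $H$ explodes continuously or a singular jump occurs, i.e.\ a jump which only one of the triplets permits. Let $G_\infty$ be the event that $H_\infty<\infty$ and no singular jump occurs. For every solution $Q$ of the second problem, Theorem~\ref{theo:AC} states that
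\begin{align*}
Q\ll P\text{ for some solution }P\text{ of the first}\ &\Longleftrightarrow\ Q(G_\infty)=1,\\
\text{there are solutions }P,\text{ and all dominate }Q\ &\Longleftrightarrow\ Q(G_\infty)=1\text{ and }P\text{ is unique}.
\end{align*}
Thus, the first question does not involve uniqueness, while for the second one uniqueness is necessary. Moreover, if $P$ is locally unique, Theorem~\ref{theo:LD} shows that $G_\infty$ splits \emph{every} solution $Q$ into its absolutely continuous and its singular part. This includes the case where $H$ jumps to infinity, which is excluded in \cite[Remark 3.1]{CG}.

The proofs rest on Theorem~\ref{theo:G}, a Girsanov theorem which can be inverted. Reweighting a law can remove jumps but cannot create them. We therefore reweight by a supermartingale and assign the lost mass to paths which end with one of the missing jumps. This is a version with marks of F\"ollmer's exit measure \cite{F,PR}. The second ingredient is the decomposition of solutions into extremal ones, which goes back to Jacod and Yor \cite{JY}, see also von Weizs\"acker and Winkler \cite{WW}.

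We mention some related work. Hellinger processes for solutions of martingale problems are computed in \cite[Section IV.3]{JS} under local uniqueness or a representation property, and our Lemma~\ref{lem:sep} is in essence taken from there. Changing the measure backwards in order to use uniqueness of the dominating law is classical for the Wiener measure \cite[Chapter 7]{LS}. Entropy formulas for well-posed problems were derived by Lacker \cite{L} and, with jumps, by Bourdais, Oudjane and Russo \cite{BOR}. Explicit criteria for well-posed Markovian models can be found in \cite{BX,CFY,CU,CrU}. The necessity of uniqueness has an analogue for martingale measures due to Delbaen \cite{D}.

Section~\ref{sec:G} contains the setting and the Girsanov theorem, and Section~\ref{sec:AC} the criteria for absolute continuity. In Section~\ref{sec:lit} we compare them with earlier results and in Section~\ref{sec:ex} we give two counterexamples.

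For notation and standard stochastic calculus we follow \cite{JS}. We use the convention $0\cdot\infty=0$. The minimum of a set without a smallest element is $\infty$.

\section{An Invertible Girsanov Theorem}\label{sec:G}
We use the path space of \cite{CG}. Let $\partial$ be a cemetery state and let $\Omega$ consist of all $\omega\colon[0,\infty)\to\R^d\cup\{\partial\}$ which are c\`adl\`ag before $\tau_\partial\triangleq\inf(t\colon\omega(t)=\partial)$ and equal to $\partial$ from then on. Let $X$ be the coordinate process, $\cF\triangleq\sigma(X)$, $\cF^o_t\triangleq\sigma(X_s,s\le t)$ and $\cF_t\triangleq\cF^o_{t+}$. The space $(\Omega,\cF)$ is standard Borel, see \cite{F,PR}. For $t>0$ and $x\in\R^d$, the path $\omega\oplus_tx$ equals $\omega$ on $[0,t)$ and $\omega(t-)+x$ on $[t,\infty)$. The latter value is $\partial$ if $\omega(t-)$ does not exist in $\R^d$.

The underlying filtration is $(\cF_t)$. Stopping times of $(\cF^o_t)$ are called \emph{strict}. We use the following facts, see \cite[Chapter IV]{DM} for the first two.
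\begin{enumerate}
\item[(F1)] If $\xi$ is strict, then $\cF^o_\xi=\sigma(X^\xi)$, and $\xi(\omega')=\xi(\omega)$ if $\omega'=\omega$ on $[0,\xi(\omega)]$.
\item[(F2)] The value of a predictable process at $t>0$ depends only on the path on $[0,t)$. In particular, positive predictable times are strict, and for each stopping time $\xi$ the inequality $t\le\xi(\omega)$ implies $t\le\xi(\omega\oplus_tx)$.
\item[(F3)] If $\xi_1,\xi_2,\dots$ are strict, so is $\min\{\xi_k\colon k\in\mathbb N\}$. Indeed, this minimum is at most $t$ exactly on $\bigcup_k\bigcap_j\{\xi_k\le t\wedge\xi_j\}\in\cF^o_t$.
\end{enumerate}

\begin{SA}
We fix the following data for the whole article.
\begin{enumerate}
\item[\textup{(i)}] A truncation function $h$, a law $\eta$ on $\R^d$, and a real-valued, increasing, right-continuous and predictable process $A$ with $A_0=0$.
\item[\textup{(ii)}] Two predictable triplets $(b,c,K)$ and $(b',c',K')$, each consisting of a vector, a symmetric non-negative definite matrix and a L\'evy measure. On $\{\Delta A>0\}$ we have $c=0$, $b=\int h\,\dd K$ and $K(\R^d)\Delta A\le1$, and the same for $(b',c',K')$.
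\item[\textup{(iii)}] An increasing sequence of strict times $\rho_n\le n$. We set $I\triangleq\bigcup_n\of0,\rho_n\gs$.
\end{enumerate}
\end{SA}
Part (ii) is the usual good version of characteristics \cite[II.2.9]{JS}. No relation between the triplets is assumed. The choice $\rho_n=n$ gives the conservative problem, and $\rho_n=n\wedge\inf(t\colon\sup_{s\le t}|X_s|\ge n)$ with $|\partial|=\infty$ gives the problem up to explosion. A prime always indicates that the roles of the triplets are interchanged. We set
\[
V\triangleq\int_0^\cdot\Big(|b|+\tr c+\int(1\wedge|x|^2)K(\dd x)\Big)\dd A .
\]

\begin{definition}
Let $\tau$ be a bounded strict time. A probability measure $P$ \emph{solves the first problem up to $\tau$} if $P\circ X_0^{-1}=\eta$, $P$-a.s.\ $\tau<\tau_\partial$ and $V_\tau<\infty$, and $X^\tau$ is a $P$-semimartingale with characteristics $(b\,\dd A,c\,\dd A,K\,\dd A)$ stopped at $\tau$. The \emph{second problem} is defined in the same way with $(b',c',K')$.
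\end{definition}

It is convenient to regard the absence of a jump at an atom of $A$ as a jump of size zero. We call $t\in(0,\tau_\partial)$ \emph{marked} if $\Delta X_t\ne0$ or $\Delta A_t>0$, and we set
\[
\mu\triangleq\sum_{t\text{ marked}}\delta_{(t,\Delta X_t)},\qquad
\bar K\triangleq K+\1_{\{\Delta A>0\}}\big(1/\Delta A-K(\R^d)\big)\delta_0,\qquad \nu\triangleq\bar K\,\dd A.
\]
If $P$ solves the first problem up to $\tau$, then $\nu$ is the $P$-compensator of $\mu$ on $\of0,\tau\gs$. At atoms of $A$ we have $\nu(\{t\}\times\R^d)=1$. Let $\Lambda\triangleq\bar K+\bar K'$ and fix predictable densities $u=\dd\bar K/\dd\Lambda$ and $u'=1-u$ with values in $[0,1]$. A marked time $t\in I$ is \emph{singular} if $(uu')(t,\Delta X_t)=0$. Define
\[
D\triangleq\int\big(\sqrt u-\sqrt{u'}\big)^2\dd\Lambda,\qquad e\triangleq b'-b-\int h\,(u'-u)\,\dd\Lambda .
\]
Since $\int|h||u'-u|\,\dd\Lambda\le D+2\int|h|^2\dd\Lambda$, the vector $e$ is defined on $\{D<\infty\}$. We call $(\omega,t)$ \emph{compatible} if $D<\infty$, $c=c'$ and $e$ lies in the range of $c$. At such points we set $\beta\triangleq c^+e$, where $c^+$ is the pseudo-inverse, and elsewhere $\beta\triangleq0$. The \emph{Hellinger process} is
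\[
H\triangleq\int_0^\cdot\1_Ig\,\dd A,\qquad
g\triangleq\begin{cases}\la\beta,c\beta\ra+D,&\text{at compatible points},\\ \infty,&\text{otherwise}.\end{cases}
\]
Note that $H'=H$ and $\beta'=-\beta$. Atoms of $A$ are compatible and satisfy $g\Delta A\le2$. Nevertheless, $H$ may jump to infinity, in the sense that $H_t<\infty=H_{t+}$. We set
\begin{gather*}
\sigma\triangleq\inf(t\colon H_t=\infty),\qquad\theta_n\triangleq\min(t\colon n\le H_t<\infty),\qquad\kappa\triangleq\min(t\colon t\text{ is singular}),\\
\tau_n\triangleq\rho_n\wedge\theta_n\wedge\kappa .
\end{gather*}
The set $\of\theta_n,\infty\of$ is predictable, because it is the set where $H$, stopped at $\inf(t\colon H_t\ge n)$, is at least $n$. The marked times are exhausted by a sequence of strict times. Thus, $\theta_n$ and $\kappa$ are strict by (F2) and (F3), and $(\tau_n)$ is an increasing sequence of strict times. Furthermore,
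\begin{equation}\label{eq:Hbound}
H_{\theta_n\wedge\sigma}\le n+2 .
\end{equation}

For $t\in[0,\infty]$ we define
\[
\cG_t\triangleq\bigvee_n\cF^o_{\rho_n\wedge t},\qquad\cH_t\triangleq\bigvee_n\cF^o_{\tau_n\wedge t},\qquad
G_t\triangleq\{H_t<\infty,\text{ no singular time is}\le t\}.
\]
Here, $\cG_t$ is the information up to $t$ during the lifetime. In the conservative case, $\cG_t=\cF^o_t$ and $\cG_\infty=\cF$. We have
\begin{equation}\label{eq:Gt}
G_t=\Big\{\sup_nH_{\tau_n\wedge t}<\infty,\text{ no interval }[0,\tau_n\wedge t]\text{ contains a singular time}\Big\},
\end{equation}
because on the right hand side $\tau_n\wedge t=\rho_n\wedge t$ for all large $n$. In particular, $G_t\in\cH_t$ and $\cG_t\cap G_t=\cH_t\cap G_t$.

\begin{definition}
Let $\cS$ and $\cS'$ be the sets of probability measures which solve the first, respectively the second, problem up to every $\tau_n$. An element of either set is \emph{regular} if a.s.\ $H_{\tau_n}<\infty$ for all $n$. We say that two measures \emph{agree} if they coincide on $\cH_\infty$.
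\end{definition}
Every solution for the full lifetime, i.e.\ up to every $\rho_n$, belongs to $\cS$ or $\cS'$. Regularity means that a.s.\ $\tau_n\le\sigma$ for all $n$, so that $H$ does not jump to infinity before $\tau_n$.

Next, we introduce the density. Set
\[
U\triangleq\1_{\{u>0\}}u'/u,\qquad J\triangleq\1_{\{u=0\}}\bar K',\qquad S\triangleq\int_0^\cdot J(\R^d)\,\dd A .
\]
The kernel $J$ describes the jumps which only the second triplet permits. Let $P\in\cS$. On $\of0,\tau_n\wedge\sigma\gs$ we have $H=\int\la\beta,c\beta\ra\dd A+(\sqrt U-1)^2\star\nu+S$, which is bounded by \eqref{eq:Hbound}. As $U-1=(\sqrt U-1)^2+2(\sqrt U-1)$, we can define on these intervals
\[
N\triangleq\int_0^\cdot\la\beta,\dd X^c\ra+(U-1)\star(\mu-\nu),\qquad Z\triangleq\cE(N-S).
\]
At atoms of $A$ we have $\int(U-1)\,\nu(\{t\}\times\dd x)=-\Delta S_t$. Hence,
\begin{equation}\label{eq:jump}
Z_t=Z_{t-}U(t,\Delta X_t)\ \text{ if $t$ is marked},\qquad Z_t=Z_{t-}\ \text{ otherwise}.
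\end{equation}
We choose a predictable version of $Z_-$ and use \eqref{eq:jump} to select a version of $Z$ which is adapted to $(\cF^o_t)$. It depends on $P$ only through the laws of the processes $X^{\tau_n}$. Finally, we extend $Z$ by $Z_t\triangleq\lim_nZ_{t\wedge\tau_n\wedge\sigma}$ for $t\in[0,\infty]$. The limit exists by the supermartingale convergence theorem.

\begin{theorem}\label{theo:G}
For every regular $P\in\cS$ there is a regular $Q\in\cS'$, unique on $\cH_\infty$ and denoted by $\T P$, such that
\begin{equation}\label{eq:T}
E^Q[\Phi]=E^P\Big[Z_\xi\Phi+\int_0^\xi\!\!\int Z_{s-}\Phi(X\oplus_sx)\,J_s(\dd x)\,\dd A_s\Big]
\end{equation}
for all $n$, all strict $\xi\le\tau_n$ and all $\cF^o_\xi$-measurable $\Phi\ge0$. Moreover, the following holds:
\begin{enumerate}
\item[\textup{(a)}] For all stopping times $\xi$ and all $n$ we have $Q=Z_\xi\cdot P$ on $\cF_\xi\cap\{\xi<\tau_n\}$.
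\item[\textup{(b)}] If measures which agree are identified, then $\T$ is a bijection from the regular elements of $\cS$ onto the regular elements of $\cS'$, with inverse $\T'$.
\item[\textup{(c)}] For $t\in[0,\infty]$ we have $Q\sim P$ with $\dd Q/\dd P=Z_t$ on $\cG_t\cap G_t$, and $Q\perp P$ on $\cG_t\cap G_t^c$. Furthermore, $P$-a.s.\ $Z_t=0$ on $G_t^c$.
\item[\textup{(d)}] For $t\in[0,\infty]$ the following are equivalent:
\begin{enumerate}
\item[\textup{(d.i)}] $Q(G_t)=1$.
\item[\textup{(d.ii)}] $E^P[Z_t]=1$.
\item[\textup{(d.iii)}] $Q\ll P$ on $\cG_t$.
\end{enumerate}
\end{enumerate}
\end{theorem}
The second term in \eqref{eq:T} inserts the missing jumps. If $J=0$, then $\T P$ is the usual Girsanov transform. Even in this case the inverse needs the second term, unless $U>0$. Condition (d.ii) says that $Z$ is a uniformly integrable martingale on $[0,t]$.

We prepare the proof with three lemmas. For $f\in C_b^2(\R^d)$ let $F_s(x)\triangleq f(X_{s-}+x)-f(X_{s-})$ and
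\begin{gather*}
Lf\triangleq\la\nabla f(X_-),b\ra+\tfrac12\tr\big(c\nabla^2f(X_-)\big)+\int\big(F-\la\nabla f(X_-),h\ra\big)\dd K,\\
M^f\triangleq f(X)-f(X_0)-\int_0^\cdot Lf\,\dd A,\qquad v_k\triangleq\min(t\colon k\le V_t<\infty).
\end{gather*}
Like $\theta_k$, the time $v_k$ is strict.

\begin{lemma}\label{lem:test}
A probability measure $P$ solves the first problem up to $\tau$ if and only if $P\circ X_0^{-1}=\eta$, $P(\tau<\tau_\partial,V_\tau<\infty)=1$ and $E^P[M^f_{\xi\wedge\tau\wedge v_k}]=0$ for all $k$, all $f\in C_b^2$ and all strict $\xi$. It suffices to check a countable set of pairs $(f,\xi)$, which does not depend on $P$.
\end{lemma}
\begin{proof}
By \cite[II.2.42]{JS}, the characteristics are as required if and only if all $M^f$, stopped at $\tau$, are local martingales, and it suffices to take $f=\cos\la y,\cdot\ra$ and $f=\sin\la y,\cdot\ra$. On $\{\tau<\tau_\partial,V_\tau<\infty\}$ the process $M^f$, stopped at $\tau\wedge v_k$, is right-continuous and bounded by a constant. By dominated convergence, rational $y$ suffice. The martingale property can be tested with the times $\xi=s\1_B+t\1_{B^c}$, where $s<t$ are rational and $B$ runs through a countable algebra generating $\cF^o_s$.
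\end{proof}

\begin{lemma}\label{lem:mom}
Let $P\in\cS$ and let $\xi\le\tau_n\wedge\sigma$ be a stopping time with $H_\xi\le m$ a.s. Then $E^P[\sup_{s\le\xi}Z_s]\le2+8m$, and $Z+\int Z_-\dd S$, stopped at $\xi$, is a uniformly integrable martingale.
\end{lemma}
\begin{proof}
We stop all processes at $\xi$. Integration by parts shows that $Z(m-H)+\int Z_-\dd H=m+\int(m-H)\dd Z$. This is a non-negative local supermartingale, so $E^P[\int_0^\xi Z_-\dd H]\le m$. Set
\[
M\triangleq\tfrac12\int_0^\cdot\la\beta,\dd X^c\ra+(\sqrt U-1)\star(\mu-\nu),\qquad H^\circ\triangleq\int_0^\cdot\big(\tfrac18\la\beta,c\beta\ra+\tfrac12D\big)\dd A .
\]
The process $M-H^\circ$ jumps only at marked times, where its jump is $\sqrt U-1$. Therefore, $2(M-H^\circ)+[M-H^\circ]=N-S$, and Yor's formula gives $\sqrt Z=\cE(M-H^\circ)\le1+\int\sqrt{Z_-}\,\dd M$. Since $\dd\la M\ra\le\dd H$, Doob's inequality yields the bound. The local martingale $Z+\int Z_-\dd S=1+\int Z_-\dd N$ is dominated by $(1+m)\sup Z$, which gives the second claim.
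\end{proof}

\begin{lemma}\label{lem:sep}
For all $P\in\cS$, $Q\in\cS'$ and $t\in[0,\infty]$ we have $P\perp Q$ on $\cH_t\cap G_t^c$.
\end{lemma}
\begin{proof}
Let $R\triangleq(P+Q)/2$, let $z$ and $z'=2-z$ be the density processes of $P$ and $Q$ with respect to $R$, and set $\varepsilon\triangleq z_-\wedge z_-'$. We stop all processes at $\tau_n$. Then $X$ is an $R$-semimartingale \cite[III.3.40]{JS}. Let $\nu^R$ be the $R$-compensator of $\mu$. We apply Girsanov's theorem \cite[III.3.17, III.3.24]{JS} to $P\ll R$ and to $Q\ll R$. The resulting identities between predictable objects hold $R$-a.s.\ on $\{z_->0\}$ and on $\{z_-'>0\}$, respectively. Thus, on $\{\varepsilon>0\}$,
\[
c\,\dd A=c'\dd A=\dd\la X^c\ra,\qquad\nu=y\cdot\nu^R,\qquad\nu'=y'\cdot\nu^R,
\]
where $z_-(y-1)$ and $z'_-(y'-1)$ are the conditional expectations of $\Delta z$ and $-\Delta z$ given the predictable $\sigma$-field, under the measure $R(\dd\omega)\mu(\omega,\dd s\times\dd x)$. As $(\sqrt y-\sqrt{y'})^2\le2(y-1)^2+2(y'-1)^2$, Jensen's inequality gives
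\[
E^R\Big[\int_0^{\tau_n}\varepsilon^2D\,\dd A\Big]\le4E^R\Big[\sum_s(\Delta z_s)^2\Big].
\]
By the Kunita--Watanabe decomposition, on $\{\varepsilon>0\}$ we can write $\dd\la z^c,X^c\ra=c\gamma\,\dd A$ with $\la\gamma,c\gamma\ra\dd A\le\dd\la z^c\ra$. Subtracting the two formulas for the drift, we get $e=-(1/z_-+1/z'_-)c\gamma$ for $\dd A$-a.e.\ time. Hence, these times are compatible and $\varepsilon^2\la\beta,c\beta\ra\dd A\le4\,\dd\la z^c\ra$. Altogether,
\[
E^R\Big[\int_0^{\tau_n}\varepsilon^2g\,\dd A\Big]\le4E^R\big[[z]_\infty\big]\le4 .
\]

Now let $n\to\infty$ and consider the times in $\bigcup_n(0,\tau_n\wedge t]$. By the last bound and \eqref{eq:Gt}, $R$-a.e.\ path in $G_t^c$ belongs to one of the following two events. On the first, $\inf z_-=0$ over these times or one of them is marked with $u=0$. On the second, the same happens with $z'$ and $u'$. Both events are in $\cH_t$. The first is $P$-null, by \cite[III.3.6]{JS} and because $\1_{\{u=0\}}\star\nu=0$. In the same way, the second is $Q$-null.
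\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:G}]
We fix $n$ and write $\tau=\tau_n$. Under $P$, the number of singular times in $[0,\tau]$ has the compensator $S'\le H_\tau\le n+2$ and is therefore finite. Thus, $P$-a.s.\ there is no singular time before $\tau$, we have $Z_->0$ on $(0,\tau]$, and $Z_\tau=0$ if and only if $\kappa=\tau$. By (F2), for $P$-a.e.\ path, all $s\in(0,\tau]$ and $J_s$-a.e.\ $x$, the time $s$ is the first singular time of $X\oplus_sx$ and
\begin{equation}\label{eq:stop}
\tau(X\oplus_sx)=s .
\end{equation}

\emph{Step 1: Construction up to $\tau$.} We define a measure $Q_n$ on $\cF$ by
\[
E^{Q_n}[\Phi]\triangleq E^P\Big[Z_\tau\Phi(X^\tau)+\int_0^\tau\!\!\int Z_{s-}\Phi(X\oplus_sx)\,J_s(\dd x)\,\dd A_s\Big].
\]
Let $\xi\le\tau$ be strict and let $\Phi$ be $\cF^o_\xi$-measurable. For $s>\xi$ we have $\Phi(X\oplus_sx)=\Phi$ by (F1). By Lemma~\ref{lem:mom},
\begin{equation}\label{eq:os}
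E^P\Big[Z_\tau+\int_{(\xi,\tau]}Z_-\dd S\,\Big|\,\cF_\xi\Big]=Z_\xi .
\end{equation}
Hence, $Q_n$ satisfies \eqref{eq:T}. The choice $\xi=0$ shows that $Q_n$ is a probability measure with initial law $\eta$. We also see that the law of $X^{\tau_n}$ under $Q_{n+1}$ is $Q_n$.

\emph{Step 2: $Q_n$ solves the second problem up to $\tau$.} At compatible points we have $c'=c$, $u'\le2u+2(\sqrt u-\sqrt{u'})^2$ and $|e|\le\tr c+\la\beta,c\beta\ra$. Consequently, $V'_\tau\le\text{const.}\,(V_\tau+H_\tau)<\infty$ under $P$. By (F2) and \eqref{eq:stop}, also $Q_n$-a.s.\ $\tau<\tau_\partial$ and $V'_\tau+H_\tau<\infty$.

Take $f\in C_b^2$ and a strict time $\xi\le\tau\wedge v_k'$, and stop all processes at $\xi$. Set $\ell\triangleq\int L'f\,\dd A$ and $m\triangleq f(X)-f(X_0)-\ell$. At compatible points,
\[
L'f-Lf=p+\int F\,\dd J,\qquad p\triangleq\la\nabla f(X_-),c\beta\ra+\int F(U-1)\,\dd\bar K .
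\]
We write $\doteq$ for equality up to a local $P$-martingale. Using $M^f\doteq0$, \eqref{eq:jump} and $\Delta m=F(\Delta X)-\Delta\ell$, we obtain
\begin{align*}
\int Z_-\dd m&\doteq-\int Z_-\Big(p+\int F\,\dd J\Big)\dd A,\qquad\qquad\int m_-\dd Z\doteq-\int Z_-m_-\dd S,\\
[Z,m]&=\int Z_-\la\nabla f(X_-),c\beta\ra\dd A+Z_-(U-1)(F-\Delta\ell)\star\mu\doteq\int Z_-p\,\dd A+\int Z_-\Delta\ell\,\dd S .
\end{align*}
In the last step we used $(U-1)\Delta\ell\star\nu=-\int\Delta\ell\,\dd S$. The compensation is allowed, because
\[
|(U-1)(F-\Delta\ell)|\star\nu\le H+2\iint(F-\Delta\ell)^2\dd\Lambda\,\dd A\le H+\text{const.}\,(V+V')<\infty .
\]
Summing up, we see that
\[
Zm+\int_0^\cdot\!\!\int Z_{s-}\big(m_{s-}+F_s(x)-\Delta\ell_s\big)J_s(\dd x)\,\dd A_s
\]
is a local $P$-martingale starting at zero. It is dominated by a multiple of $\sup Z$, so its expectation at $\xi$ vanishes. By (F2) and \eqref{eq:stop}, for $s\le\xi$ the bracket equals $m_\xi(X\oplus_sx)$. Thus, \eqref{eq:T} gives $E^{Q_n}[m_\xi]=0$, and Lemma~\ref{lem:test} applies.

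\emph{Step 3: Extension.} By Kolmogorov's theorem there are random c\`adl\`ag paths $\omega_n$ with laws $Q_n$ such that $\omega_n=X^{\tau_n}(\omega_{n+1})$. The times $t_n\triangleq\tau_n(\omega_n)$ increase. If they are eventually constant, so is $\omega_n$, and we let $\omega$ be this path. Otherwise, we set $\omega\triangleq\omega_n$ on $[0,t_n]$ and $\omega\triangleq\partial$ on $[\sup_nt_n,\infty)$. Then $\omega\in\Omega$, and $X^{\tau_n}(\omega)=\omega_n$ by (F1). The law $Q$ of $\omega$ coincides with $Q_n$ on $\cF^o_{\tau_n}$ for all $n$. By Step 2 and Lemma~\ref{lem:test}, it is a regular element of $\cS'$. Clearly, \eqref{eq:T} determines $Q$ on $\cH_\infty$.

We turn to (a)--(d).

(a) For $B\in\cF_\xi$, the variable $\Phi\triangleq\1_B\1_{\{\xi<\tau\}}$ is the value at $\tau$ of a predictable process. By \eqref{eq:stop}, $\Phi(X\oplus_sx)=\1_B\1_{\{\xi<s\}}$. Now use \eqref{eq:T} at $\tau$, and \eqref{eq:os} at $\xi\wedge\tau$.

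(b) By symmetry, it suffices to show that $\T'Q$ agrees with $P$. Let $\varphi\ge0$ be predictable. Applying \eqref{eq:T} to $\int_0^\tau\varphi\,\dd A$, and then Fubini's theorem and predictable projection, we get
\begin{equation}\label{eq:pred}
E^Q\Big[\int_0^\tau\varphi\,\dd A\Big]=E^P\Big[\int_0^\tau\varphi_s\Big(Z_\tau+\int_{[s,\tau]}Z_-\dd S\Big)\dd A_s\Big]=E^P\Big[\int_0^\tau\varphi Z_-\dd A\Big].
\end{equation}
On $[0,\tau]$ we set $Y_-\triangleq\1_{\{Z_->0\}}/Z_-$ and $Y_0\triangleq1$, and we define $Y$ from $Y_-$ as in \eqref{eq:jump}, with $U'$ in place of $U$. We stop $Y$ at $\tau$. Under $P$ we have $Y=1/Z$ before $\kappa$. By \eqref{eq:T}, given any set of full $P$-measure, $Q$-a.e.\ path coincides on $[0,\tau)$ with a path from this set. Hence, $Y$ is $Q$-a.s.\ c\`adl\`ag with left limits $Y_-$.

Let $\xi$ and $\Phi$ be as in \eqref{eq:T}. Since $Y_\xi$ vanishes on the paths with an inserted jump, $E^Q[Y_\xi\Phi]=E^P[\Phi\1_{\{\kappa>\xi\}}]$. By \eqref{eq:pred} and the compensation formula under $P$,
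\[
E^Q\Big[\int_0^\xi\!\!\int Y_{s-}\Phi(X\oplus_sx)J'_s(\dd x)\dd A_s\Big]=E^P\Big[\int_0^\xi\!\!\int\Phi(X\oplus_sx)J'_s(\dd x)\dd A_s\Big]=E^P\big[\Phi\1_{\{\kappa\le\xi\}}\big].
\]
Therefore,
\begin{equation}\label{eq:inv}
E^P[\Phi]=E^Q\Big[Y_\xi\Phi+\int_0^\xi\!\!\int Y_{s-}\Phi(X\oplus_sx)\,J'_s(\dd x)\,\dd A_s\Big].
\end{equation}
It remains to prove that $Q$-a.s.\ $Y=Z'$ on $[0,\tau]$. With $\Phi=1$, \eqref{eq:inv} shows that $Y+\int Y_-\dd S'$, stopped at $\tau$, is a $Q$-martingale. Hence,
\[
Y^*\triangleq Y-1-\int_0^\cdot Y_-\,\dd(N'-S')
\]
is a local $Q$-martingale on $[0,\tau]$, and it is continuous by the definition of $Y$. Under $P$, It\^o's formula shows that on $[0,\tau)$
\[
[Y]^c=\int_0^\cdot Y_-^2\la\beta,c\beta\ra\dd A,\qquad[Y,X]^c=-\int_0^\cdot Y_-c\beta\,\dd A .
\]
Quadratic covariations are limits in probability of sums of products of increments. By (a), these identities also hold under $Q$. As the continuous martingale part of $N'$ is $-\int\la\beta,\dd X^c\ra$, we find $[Y^*]=(1-2+1)\int Y_-^2\la\beta,c\beta\ra\dd A=0$. Thus, $Y^*=0$ and $Y=\cE(N'-S')=Z'$.

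(c) The singularity is Lemma~\ref{lem:sep}. Fix $m\in\mathbb N$ and let $\Gamma_n$ be the event that $H_{\tau_n\wedge t}\le m$ and no singular time is $\le\tau_n\wedge t$. These events decrease to $G_t\cap\{H_t\le m\}$. For $B\in\cF^o_{\tau_k\wedge t}$ and $n\ge k$, formula \eqref{eq:T} gives
\[
Q(B\cap\Gamma_n)=E^P\big[Z_{\tau_n\wedge t}\1_{B\cap\Gamma_n}\big].
\]
The integrands are bounded by $\sup_j\sup_{s\le\tau_j\wedge\theta_{m+1}}Z_s$, which is integrable by \eqref{eq:Hbound} and Lemma~\ref{lem:mom}. Letting $n\to\infty$ and then $m\to\infty$, we obtain $Q=Z_t\cdot P$ on $\cH_t\cap G_t=\cG_t\cap G_t$. By (b), the roles of $P$ and $Q$ can be interchanged, which gives the equivalence. Finally, \eqref{eq:T} and Fatou's lemma imply $Z_t\cdot P\le Q$ on $\cH_t$. Together with Lemma~\ref{lem:sep}, this shows that $P$-a.s.\ $Z_t=0$ on $G_t^c$.

(d) This follows from (c), which gives $Q(G_t)=E^P[Z_t]$.
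\end{proof}

\section{Criteria for Absolute Continuity}\label{sec:AC}
From now on, $Q\ll P$ refers to $\cG_\infty$, and $Q\ll_\loc P$ means that $Q\ll P$ on $\cG_t$ for all $t<\infty$. The following is our main result. It has no hypothesis beyond $Q\in\cS'$.

\begin{theorem}\label{theo:AC}
Let $Q\in\cS'$.
\begin{enumerate}
\item[\textup{(a)}] The following are equivalent:
\begin{enumerate}
\item[\textup{(a.i)}] $Q(G_\infty)=1$.
\item[\textup{(a.ii)}] $Q\ll P$ for some $P\in\cS$.
\end{enumerate}
\item[\textup{(b)}] The following are equivalent:
\begin{enumerate}
\item[\textup{(b.i)}] $Q(G_\infty)=1$ and all elements of $\cS$ agree.
\item[\textup{(b.ii)}] $\cS\ne\emptyset$ and $Q\ll P$ for all $P\in\cS$.
\end{enumerate}
In this case, $\dd Q/\dd P=Z_\infty$ on $\cG_\infty$, and all regular elements of $\cS'$ agree with $Q$.
\item[\textup{(c)}] For every regular $P\in\cS$ we have $Q\ll P$ if and only if $Q(G_\infty)=1$ and $Q\ll\T P$.
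\end{enumerate}
All statements remain true if $\ll$ is replaced by $\ll_\loc$ and $Q(G_\infty)=1$ by $Q(G_t)=1$ for all $t<\infty$. The density on $\cG_t$ is then $Z_t$.
\end{theorem}
Part (c) reduces the question for a given pair to the comparison of two solutions of the \emph{same} problem, about which the triplets contain no information. In particular, uniqueness may be imposed on either side.

\begin{corollary}\label{coro:either}
Let $P\in\cS$ and $Q\in\cS'$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[\textup{(i)}] All elements of $\cS$ agree.
\item[\textup{(ii)}] $P$ is regular and all regular elements of $\cS'$ agree.
\end{enumerate}
Then $Q\ll P$ if and only if $Q(G_\infty)=1$, and $Q\ll_\loc P$ if and only if $Q(G_t)=1$ for all $t<\infty$.
\end{corollary}

Next, we treat laws which are not regular. As in \cite[III.2.37]{JS}, we call $P$ \emph{locally unique} if it solves the first problem up to every $\rho_n$ and if, for all $n$ and all strict $\xi\le\rho_n$, every solution up to $\xi$ coincides with $P$ on $\cF^o_\xi$. We use the same term for the second problem.

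\begin{theorem}\label{theo:LD}
Let $P$ be locally unique. For all $Q\in\cS'$ and $t\in[0,\infty]$,
\[
Q\le Z_t\cdot P\ \text{ on }\cG_t\cap G_t,\qquad Q\perp P\ \text{ on }\cG_t\cap G_t^c .
\]
In particular, $Q(\,\cdot\cap G_t)$ is the absolutely continuous part of $Q$ on $\cG_t$. If $Q$ is regular or locally unique, then $Q\sim P$ and $Q=Z_t\cdot P$ on $\cG_t\cap G_t$.
\end{theorem}
The difficulty is that $\sigma$ need not be strict, so that local uniqueness says nothing about it. We will see that $\sigma$ can be replaced by a strict time under each extremal solution.

Let $\cS_n$ be the convex set of laws of $X^{\tau_n}$ under the solutions of the first problem up to $\tau_n$. We call $P\in\cS$ \emph{pure} if, for every $n$, the law $P_n$ of $X^{\tau_n}$ is an extreme point of $\cS_n$. Locally unique solutions are pure.

\begin{lemma}\label{lem:pure}
\begin{enumerate}
\item[\textup{(a)}] Every $P\in\cS$ is a mixture $\int\widetilde P\,\pi(\dd\widetilde P)$ of pure elements of $\cS$.
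\item[\textup{(b)}] If $P\in\cS$ is pure, $\widetilde P\in\cS$ and $\widetilde P\ll P$ on $\cF^o_{\tau_n}$, then $\widetilde P=P$ on $\cF^o_{\tau_n}$.
\item[\textup{(c)}] If $P\in\cS$ is pure, there are strict times $\xi_n\le\tau_n$ such that $P$-a.s.\ $\xi_n=\sigma\wedge\tau_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:test}, $\cS$ is described by countably many equations $E^P[\phi_j]=0$ with bounded measurable $\phi_j$. Choose a Polish topology on $\Omega$ with Borel $\sigma$-field $\cF$ for which all $\phi_j$ are continuous \cite[Section 13]{K}, and a metrizable compactification $\bar\Omega$. The closure $\bar\cS$ of $\cS$ in the probability measures on $\bar\Omega$ is compact and convex. Since $\cS$ is weakly closed, it consists of those elements of $\bar\cS$ which are carried by $\Omega$. By Choquet's theorem, $P$ is a mixture of extreme points of $\bar\cS$. Almost all of them are carried by $\Omega$ and are therefore extreme points of $\cS$.

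Let $P$ be extreme in $\cS$ and let $P_n=(R_1+R_2)/2$ with $R_i\in\cS_n$. The variable $\psi_i\triangleq(\dd R_i/\dd P_n)(X^{\tau_n})$ is bounded and $\cF^o_{\tau_n}$-measurable. We split the test variables of Lemma~\ref{lem:test} at $\tau_n$. Under $\psi_i\cdot P$, the part up to $\tau_n$ is centered because $R_i\in\cS_n$, and the remainder is centered by optional stopping under $P$. Thus, $\psi_i\cdot P\in\cS$. As $P$ is the average of these two measures, $\psi_i=1$ and $R_i=P_n$.

(b) The set $\cS_n$ is the solution set of the martingale problem for the triplet stopped at $\tau_n$. For an extreme point $P_n$, the fundamental representation theorem \cite[III.4.29]{JS} states the following. No other solution is absolutely continuous with respect to $P_n$, we have $\cF_0=\cF^o_0$ up to null sets, and every local martingale starting at zero has the form $\int\la\gamma,\dd X^c\ra+W\star(\mu^X-\nu^X)$, where $\mu^X$ is the jump measure and $\nu^X$ its compensator. (It does not matter that the triplet is only a.s.\ finite. Extremality involves only measures dominated by $P_n$, so we may complete and modify on a null set.) The first assertion is (b).

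(c) The time $\varsigma\triangleq\sigma\wedge\tau_n$ is a function of $X^{\tau_n}$, so by (F1) we may work under $P_n$. We represent the compensated version of $\1_{\{0<\varsigma\le\cdot\}}$ as in (b) and compare jumps. This gives a predictable function $\Psi$ such that, up to evanescence,
\[
\1_{\{\varsigma=t\}}=\Psi(t,\Delta X_t),\qquad t>0,
\]
and such that the predictable set $\{\Psi(\cdot,0)\ne0\}$ is thin. Consequently, on $\{\varsigma>0\}$ the time $\varsigma$ is a.s.\ one of countably many positive strict times $\chi_k$, namely the jump times of $X$ and a sequence of predictable times. Up to a null set, $\{\varsigma=\chi_k\}$ equals $B_k\triangleq\{\chi_k<\infty,\Psi(\chi_k,\Delta X_{\chi_k})=1\}\in\cF^o_{\chi_k}$. Put $\chi_0\triangleq0$ and choose $B_0\in\cF^o_0$ which a.s.\ equals $\{\varsigma=0\}$. By (F3), $\xi_n\triangleq\tau_n\wedge\min\{\chi_k\colon k\ge0,\ \omega\in B_k\}$ is as required.
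\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:AC}]
We treat the global and the local version together. Since $\tau_n\le n$, the measure $Q$ is regular if $Q(G_t)=1$ for all $t<\infty$.

(a) Lemma~\ref{lem:sep} gives (a.ii) $\Rightarrow$ (a.i). If (a.i) holds, set $P\triangleq\T'Q$. Then $\T P$ agrees with $Q$, and (a.ii) follows from Theorem~\ref{theo:G}~(c).

(b) If (b.i) holds, every $P\in\cS$ agrees with $\T'Q$. Thus, (b.ii) and the additional claims follow from Theorem~\ref{theo:G}~(b) and~(c).

Suppose that (b.ii) holds. Then so does (a.i), and $\widetilde P\triangleq\T'Q$ is defined. By Lemma~\ref{lem:pure}~(a) and~(b), it suffices to show that $\widetilde P\ll P$ on $\cF^o_\tau$ for every pure $P\in\cS$ and every $\tau=\tau_n$. Let $\Phi\ge0$ be $\cF^o_\tau$-measurable with $E^P[\Phi]=0$. Let $O$ be the predictable set of all $(\omega,s)$ such that $\omega$ has no singular time before $s$, and set
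\[
\Phi^*\triangleq\int_0^\tau\!\!\int\1_O(s)\,\Phi(X\oplus_sx)\,J'_s(\dd x)\,\dd A_s .
\]
By the compensation formula,
\[
E^P[\Phi^*]=E^P\Big[\sum_{s\le\tau\text{ marked}}\1_O(s)\1_{\{u'(s,\Delta X_s)=0\}}\Phi(X^s)\Big]\le E^P[\Phi]=0,
\]
because only $s=\kappa=\tau$ can contribute to the sum. Both $\Phi$ and $\Phi^*$ are measurable with respect to $\cF^o_\tau\subseteq\cG_n$, on which $Q\ll P$. Hence, $Q$-a.s.\ $\Phi=\Phi^*=0$. Since $Q$ is regular, $Q$-a.s.\ $\1_O=1$ on $[0,\tau]$. Now, formula \eqref{eq:T} for $\T'$ shows that $E^{\widetilde P}[\Phi]=0$.

(c) This follows from Lemma~\ref{lem:sep}, because $P\sim\T P$ on $\cG_t\cap G_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:either}]
The conditions on $G_t$ are necessary by Theorem~\ref{theo:AC}~(a). Under (i) they are sufficient by Theorem~\ref{theo:AC}~(b). Under (ii) they make $Q$ regular, so that $Q$ agrees with $\T P$, and Theorem~\ref{theo:G}~(c) applies.
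\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:LD}]
The singularity is Lemma~\ref{lem:sep}. The inequality is preserved by mixtures, so we may assume that $Q$ is pure. Take $\xi_n$ as in Lemma~\ref{lem:pure}~(c) for $Q$ and set $\hat\rho_n\triangleq\xi_1\vee\dots\vee\xi_n$. These are increasing strict times with $\hat\rho_n\le\tau_n$, and $Q$-a.s.\ $\hat\rho_n=\sigma\wedge\tau_n$. We apply Section~\ref{sec:G} with $(\hat\rho_n)$ in place of $(\rho_n)$ and mark the new objects by a hat.

By \eqref{eq:Hbound}, $Q$ is regular for the new data. The measure $\hat\T'Q$ solves the first problem up to each $\hat\tau_n$. By local uniqueness it coincides with $P$ on $\hat\cH_\infty$. Thus, $P$ is regular for the new data, and Theorem~\ref{theo:G} gives $Q=\hat Z_t\cdot P$ on $\hat\cG_t\cap\hat G_t$. Let
\[
\Gamma\triangleq G_t\cap\{\hat\rho_n\wedge t=\rho_n\wedge t\text{ for all large }n\}.
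\]
In this definition $G_t$ may be replaced by $\hat G_t$. Since $\hat\rho_n\le\rho_n$ are strict, $B\cap\Gamma\in\hat\cG_t$ for all $B\in\cG_t$. On $\Gamma$ we have $\hat\tau_n\wedge t=\tau_n\wedge t\le\sigma$ for large $n$, and hence $P$-a.s.\ $\hat Z_t=Z_t$. On $G_t$ we have $\sigma\wedge\tau_n\wedge t=\rho_n\wedge t$ for large $n$, so $Q(G_t\setminus\Gamma)=0$. We conclude that
\begin{equation}\label{eq:LD}
Q(B\cap G_t)=E^P\big[Z_t\1_{B\cap\Gamma}\big]\le E^P\big[Z_t\1_{B\cap G_t}\big],\qquad B\in\cG_t .
\end{equation}

If $Q$ is regular, then $\T'Q$ agrees with $P$ by local uniqueness, and the last claim is Theorem~\ref{theo:G}~(c). If $Q$ is locally unique, it is pure and \eqref{eq:LD} holds. Interchanging the roles, we also get $P\ll Q$ on $\cG_t\cap G_t$. Thus, $P(G_t\setminus\Gamma)=0$ and \eqref{eq:LD} is an equality.
\end{proof}

\section{Comments on the Literature}\label{sec:lit}
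\subsection{The Criterion of Criens and Glau}
In \cite[Section 3]{CG} the second triplet is a Girsanov modification of the first. In our notation this gives $J=0$, and $H$ and $Z$ are the processes used there. The standing assumptions of that section make $P$ regular. They also ensure that the measure constructed in \cite[Theorem 2.4]{CG}, which agrees with $\T P$, is a solution for the full lifetime. The uniqueness hypothesis then identifies it with the given law $Q^*$. Hence, the conclusions of \cite[Corollary 3.3]{CG} are parts (a), (c) and (d) of Theorem~\ref{theo:G} in the case $Q^*=\T P$. By Theorems~\ref{theo:G}~(b) and~\ref{theo:AC}, \emph{every} solution with $Q(G_\infty)=1$ arises in this way from some $P\in\cS$.

Two features of \cite{CG} are not covered here. First, \cite[Theorem 2.4]{CG} allows any non-negative local martingale as a density, while we use only the density determined by the triplets, on which their criterion is based. Second, the localizing sequence in \cite{CG} need not be strict and may depend on the solution. The applications there use the lifetime $\infty$ or the explosion time, and both fit our setting.

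\subsection{Results under Local Uniqueness}
The uniqueness in Theorem~\ref{theo:AC}~(b) concerns a single sequence of stopping times, similar to the condition in \cite{KLS}, and it follows from local uniqueness. The sufficiency statements in Corollary~\ref{coro:either} and the regular case of Theorem~\ref{theo:LD} should be read as versions with explosion of the classical results in \cite{JM,KLS} and \cite[Sections III.5, IV.3]{JS}. To our knowledge, the inversion in Theorem~\ref{theo:G} for arbitrary triplets, the equivalences in Theorem~\ref{theo:AC} and the statement of Theorem~\ref{theo:LD} for arbitrary $Q$ are new.

Well-posed Markovian problems are locally unique, see \cite[III.2.40]{JS}. Thus, in Theorem~\ref{theo:LD} one can take $P$ to be the law of a L\'evy process or of a well-posed jump-diffusion, and $Q$ to be any semimartingale law with the same initial distribution. If both laws are locally unique, the theorem determines their separating time in the sense of Cherny and Urusov \cite{CU}.

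\section{Two Counterexamples}\label{sec:ex}
Let $d=2$, $X=(y,w)$, $A_t=t$, $\eta=\delta_0$, $\rho_n=n$, $K=K'=0$ and $c=c'=\operatorname{diag}(0,1)$. Set $s(y)\triangleq\1_{\{y\ge0\}}-\1_{\{y<0\}}$. We take drifts $b=(s(y),a(y,w))$ and $b'=(s(y),a'(y,w))$, evaluated at $X_-$. Both problems are Markovian and time-homogeneous.

Under any solution, $\dot y=s(y)$ almost everywhere. As $\dot y=0$ a.e.\ on $\{y=0\}$, this set of times is Lebesgue null and $|y_t|=t$. Hence, either $y_t=t$ or $y_t=-t$ for all $t$, and the choice is $\cF_0$-measurable. Let $P^\pm$ be the law of $(\pm t,W_t)_{t\ge0}$, where $W$ is a Brownian motion. Clearly, $P^+\perp P^-$ on $\cF_0$.

\begin{example}[Ordinary uniqueness for both laws is not enough]
Let $a=w^2\1_{\{-1\le y<0\}}$ and $a'=w^2\1_{\{0\le y\le1\}}$. Consider a solution on $[0,\infty)$ of either problem. The martingale part $W$ of $w$ is a Brownian motion independent of $\cF_0$. On the branch where the drift of $w$ is active, $v\triangleq w-W\ge0$ satisfies $\dot v=(v+W)^2$ on $(0,1]$. With positive probability $W\ge4$ on $[\frac12,1]$. On this event $1/(v+4)\le\frac14$ decreases at rate at least one on $[\frac12,1]$, which is impossible. Thus, this branch has probability zero.

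It follows that $P^+$ is the only solution on $[0,\infty)$ of the first problem and $P^-$ is the only one of the second. Under both laws $H_\infty=\int_0^1w_s^4\,\dd s<\infty$ and there are no singular times, but the laws are singular. Therefore, the dominating solution in Theorem~\ref{theo:AC}~(a) cannot in general be continued beyond the times $\tau_n$, and uniqueness in $\cS$ cannot be replaced by uniqueness for the full lifetime. The example also shows that the assumption $E^P[Z_{\rho_n}]=1$ cannot simply be deleted from \cite[Corollary 3.3]{CG}.
\end{example}

\begin{example}[The role of regularity]
Let $a=0$ and $a'=|y|^{-1}\1_{\{y<0\}}$. On the branch $y_t=-t$ we have $V'_t=H_t=\infty$ for all $t>0$. Since $\cF^o_0$ is trivial, a strict time is either a.s.\ zero or a.s.\ positive. Hence, $P^+$ is locally unique for the second problem, and $P^+$-a.s.\ $H_\infty=0$. However, $P^+$ is singular to the solution $P^-$ of the first problem. Thus, regularity cannot be dropped from Corollary~\ref{coro:either}~(ii), even if the dominated law is locally unique.

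Now interchange the roles of the problems. Under $P^+$ the density process is constant and equal to one, while the absolutely continuous part of the solution $(P^++P^-)/2$ is $P^+/2$. Hence, the inequality in Theorem~\ref{theo:LD} can be strict.
\end{example}

\end{document}
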